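\documentclass[a4paper,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\Axes}{Axes}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\UD}{\mathbf{U}_{\mathbf{T}}(\Delta)}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newenvironment{restated}[1]{\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\ }{\par\medskip}

\title[Translations and scale of $(P)$-closed groups]{Translations and Scale of \texorpdfstring{$(P)$}{(P)}-closed Groups:\\ Short Proofs}
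\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chijoff--Ferov--Tornier classified the translations of a $(P)$-closed group acting on a tree, and their axes, by means of circuits in the local action diagram. We give a short proof of this classification, which consists of lifting one finite path and gluing automorphisms along a line. The same tools yield their description of the scale without tidy subgroups, and their structure theorem for uniscalar $(P)$-closed groups by a single argument for all groups that contain a translation.
\end{abstract}

\maketitle

\section{Introduction}

Trees supply many of the basic examples of totally disconnected, locally compact (t.d.l.c.) groups. Especially tractable are the \emph{$(P)$-closed} groups, that is, the closed groups of tree automorphisms with the independence property of Tits \cite{Tit70}. The universal groups of Burger--Mozes \cite{BM00} and Smith \cite{Smi17} are of this kind. By work of Reid--Smith \cite{RS26}, the $(P)$-closed groups are exactly the groups $\UD$ built from a \emph{local action diagram} $\Delta$ and a $\Delta$-tree $\mathbf{T}$, see Section~\ref{sec:lad}.

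For the full automorphism group of a regular tree, the scale was computed by Willis \cite{Wil94} and the conjugacy classes are described by Gawron--Nekrashevych--Sushchansky \cite{GNS01}. Bywaters \cite{Byw19} found the scale of restricted Burger--Mozes groups, and Marchionna \cite{Mar24} studied suborbits of $(P)$-closed groups through weighted paths in the local action diagram. Recently, Chijoff--Ferov--Tornier \cite{CFT26} classified the translations of an arbitrary $(P)$-closed group and drew consequences for its scale. The three theorems below are their Theorems 3.8, 4.6 and 6.3. The purpose of this article is to prove them more simply.

The classification uses the set $C_\Delta$ of \emph{translatable circuits}: closed walks in the diagram that carry an orbit of pairs of distinct colours at each step. Write $\sim_s$ for equality up to cyclic shift, and $\sim$ for the coarser equivalence relation that also identifies a circuit with its powers. Axes are directed by their translations.

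\begin{restated}{thm:correspondence}
For every local action diagram $\Delta$ and $G=\UD$, reading off a circuit from the axis of a translation induces bijections
\[
G\backslash\Axes(G)\longrightarrow C_\Delta/{\sim}
\qquad\text{and}\qquad
G\backslash\Hyp(G)\longrightarrow C_\Delta/{\sim_s},
\]
where $G$ acts on its set $\Hyp(G)$ of translations by conjugation.
\end{restated}

The proof in \cite{CFT26} passes from a circuit to a bi-infinite sequence of colours and a start vertex, and builds a translation by prescribing its local actions along a whole line. Conjugacy is obtained in two stages, first aligning the axes and then correcting by elements of rigid stabilisers. The constructions in both directions are then checked to be independent of all choices. We work instead with one invariant, the sequence of $G$-orbits of the pairs of consecutive arcs of a path. To realise a circuit, we lift it once: \emph{any} element that takes the first arc of the lift to the last is a suitable translation. To conjugate two translations of length $l$, we choose $l$ elements of $G$ and glue their translates in a single step.

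Each circuit $C$ has a weight $s(C)$, a product of suborbit sizes of local actions. When all colour sets are finite, it is the scale of the corresponding translations.

\begin{restated}{thm:values}
Suppose that $\Delta$ has finite orbits and $G=\UD$. If the minimal circuits $M_j$ $(j\in J)$ represent $C_\Delta/{\sim}$, then $s(G)=\{1\}\cup s(\Hyp(G))$ and
\[
s(\Hyp(G))=\{s(C)\mid C\in C_\Delta\}=\{s(M_j)^n\mid j\in J,\ n\in\bbN\}.
\]
\end{restated}

The value $1$ is not listed separately in \cite{CFT26} but has to be, see Example~\ref{ex:regular}. The original proof exhibits a tidy subgroup and applies Willis' theorem \cite{Wil01} that tidy subgroups are minimising. Ours uses only the definition of the scale.

\begin{restated}{thm:uniscalar}
Suppose that $\Delta$ has finite orbits. The group $\UD$ is uniscalar exactly when it is horocyclic or has a compact open normal subgroup.
\end{restated}

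In \cite{CFT26}, lineal, focal and general type actions are handled separately, the last by means of cotrees and results from \cite{CT24}. We show directly that, in the uniscalar case, the stabiliser of any arc on any axis is normal.

The only results on tree actions that we use without proof are the elementary facts (T1) and (T2) in Section~\ref{sec:trees}. Borrowed ideas are credited where they occur.

\section{Preliminaries}

We write $\bbN=\{1,2,\dots\}$. For a group $G$ acting on a set, $G_x$ denotes the stabiliser and $G\cdot x$ the orbit of a point $x$.

\subsection{Graphs and Trees}\label{sec:trees}

A graph $\Gamma$ has vertices $V\Gamma$, arcs $A\Gamma$, origin and terminus maps $o,t$, and a reversal $a\mapsto\overline a$. Loops with $a=\overline a$ are allowed. An edge is a set $\{a,\overline a\}$.

Let $T$ be a tree, not necessarily locally finite. A \textbf{turn} is a pair $(e,f)$ of arcs of $T$ with $t(e)=o(f)$ and $f\neq\overline e$. A \textbf{path} is a sequence of arcs $P=(e_i)_{i\in I}$, indexed by an interval $I\subseteq\bbZ$, such that $P_i:=(e_{i-1},e_i)$ is a turn for every $i$ in $I^\circ:=\{i\in I\mid i-1\in I\}$. It is a \textbf{line} if $I=\bbZ$.

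An automorphism $g$ of $T$ is a \textbf{translation of length} $l\in\bbN$ if there is a line $(e_i)$ with $ge_i=e_{i+l}$ for all $i$. This line, taken up to a shift of the index, is the \textbf{axis} of $g$. A group $G\le\Aut(T)$ is \textbf{horocyclic} if it contains no translation, fixes no vertex and fixes a unique end. We need two facts due to Tits \cite[Section 3]{Tit70}; for the second, see also \cite[Theorem 2.5]{RS26}.
\begin{enumerate}[(T1)]
\item Every automorphism of $T$ preserves a vertex or an edge, or is a translation. A translation determines its length and its axis.
\item A subgroup of $\Aut(T)$ without translations preserves a vertex or an edge, or is horocyclic.
\end{enumerate}
Translations are recognised by the following standard criterion.

\begin{lemma}\label{lem:criterion}
Let $(e_0,\dots,e_l)$ be a path with $l\in\bbN$. Any $g\in\Aut(T)$ with $ge_0=e_l$ is a translation of length $l$ whose axis extends this path.
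\end{lemma}

\begin{proof}
Put $e_{i+nl}:=g^ne_i$ for $0\le i<l$ and $n\in\bbZ$. Each pair of consecutive terms is the image of a turn of the given path under a power of $g$, so $(e_i)_{i\in\bbZ}$ is a line.
\end{proof}

\subsection{Local Action Diagrams}\label{sec:lad}

The notions in this subsection come from \cite[Section 3]{RS26}. A \textbf{local action diagram} $\Delta=(\Gamma,(X_a),(G(v)))$ is a connected graph $\Gamma$ decorated as follows. Its arcs $a$ carry pairwise disjoint non-empty sets $X_a$ of \textbf{colours}. Each vertex $v$ carries a closed permutation group $G(v)$ on $X_v:=\bigsqcup_{o(a)=v}X_a$ whose orbits are these sets $X_a$.

A \textbf{$\Delta$-tree} $\mathbf T=(T,\pi,\calL)$ is a tree $T$ with a surjective homomorphism $\pi:T\to\Gamma$ and a colouring $\calL$ of its arcs, subject to one condition: for $x\in VT$ and $a\in o^{-1}(\pi(x))$, the map $\calL$ takes the arcs that start at $x$ and lie over $a$ bijectively to $X_a$. If $g\in\Aut(T)$ satisfies $\pi g=\pi$, its \textbf{local action} $\sigma(g,x)\in\Sym(X_{\pi(x)})$ sends $\calL(e)$ to $\calL(ge)$ for all $e\in o^{-1}(x)$. The \textbf{universal group} is
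\[
\UD:=\{g\in\Aut(T)\mid \pi g=\pi\ \text{ and }\ \sigma(g,x)\in G(\pi(x))\text{ for all }x\in VT\}.
\]
For the rest of the article we fix $\Delta$ and $\mathbf T$, and put $G:=\UD$. The next lemma belongs to the Reid--Smith theory, compare \cite[Theorem 3.9]{RS26}.

\begin{lemma}\label{lem:local}
Let $x,x'\in VT$ lie over $v\in V\Gamma$ and let $\tau\in G(v)$. Then some $g\in G$ satisfies $gx=x'$ and $\sigma(g,x)=\tau$.
\end{lemma}

\begin{proof}
Set $gx:=x'$ and $\tau_x:=\tau$, and proceed outwards from $x$. Once $gy$ and $\tau_y\in G(\pi(y))$ are defined, send each $e\in o^{-1}(y)$ to the arc at $gy$ of colour $\tau_y\calL(e)$. Then $\pi(ge)=\pi(e)$. So if $e$ points away from $x$, we can choose $\tau_{t(e)}\in G(\pi(t(e)))$ taking $\calL(\overline e)$ to $\calL(\overline{ge})$. The resulting homomorphism $g:T\to T$ is locally bijective. It is therefore an automorphism, and it lies in $G$ by construction.
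\end{proof}

\subsection{The Scale}\label{sec:scale}

The \textbf{scale} \cite{Wil94,Wil01} of an element $g$ of a t.d.l.c.\ group is
\[
s(g):=\min\{[gUg^{-1}:gUg^{-1}\cap U]\mid U\text{ a compact open subgroup}\}.
\]
The group is \textbf{uniscalar} if all its elements have scale $1$.

Give $G$ the topology of pointwise convergence on $VT$. We say that $\Delta$ has \textbf{finite orbits} if every $X_a$ is finite. In that case each vertex stabiliser $G_x$ has finite orbits on $VT$, since a finite walk in $\Gamma$ has only finitely many lifts starting at $x$. It is closed in $\Sym(VT)$ because the groups $G(v)$ are closed, and hence compact by Tychonoff's theorem. Thus the stabilisers in $G$ of vertices, arcs and edges are compact open. By (T1), an element that is not a translation lies in such a subgroup and so has scale~$1$.

\section{Translations and Their Axes}\label{sec:axes}

No finiteness assumption is made in this section. We first recall the circuits of \cite[Section 3]{CFT26}. An orbit of pairs is \textbf{non-diagonal} if its pairs have distinct entries.

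\begin{definition}
A \textbf{translatable circuit} of length $l\in\bbN$ is a sequence $C=(a_i,S_i)_{i=0}^{l-1}$, with indices read modulo $l$, where the $a_i$ are arcs of $\Gamma$ with $t(a_{i-1})=o(a_i)$ and each $S_i$ is a non-diagonal $G(o(a_i))$-orbit in $X_{\overline{a_{i-1}}}\times X_{a_i}$. These circuits form the set $C_\Delta$.
\end{definition}

As colour sets are disjoint, $S_i$ determines $a_{i-1}$ and $a_i$. Hence $C$ is determined by its length and the periodic sequence $C^\infty:=(S_i)_{i\in\bbZ}$.

We write $C\sim_s D$ if $D$ is a cyclic shift of $C$, and $C^n$ for the $n$-fold repetition of $C$. The equivalence relation $\sim$ is generated by $\sim_s$ and the relations $C\sim C^n$. Then
\begin{equation}\label{eq:sim}
C\sim D\quad\Longleftrightarrow\quad D^\infty\text{ is a shift of }C^\infty.
\end{equation}
Indeed, the generating relations preserve $C^\infty$ up to shift. Conversely, if the right-hand side holds and $C,D$ have lengths $l,k$, then $C^k\sim_s D^l$.

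\begin{definition}
The \textbf{label} of a turn $(e,f)$ of $T$ is the orbit of $(\calL(\overline e),\calL(f))$ under $G(\pi(o(f)))$. The \textbf{word} $w(P)$ of a path $P=(e_i)_{i\in I}$ is the sequence, indexed by $I^\circ$, of the labels of its turns $P_i$.
\end{definition}

\begin{lemma}\label{lem:turns}
\leavevmode
\begin{enumerate}[(i)]
\item Two turns lie in one $G$-orbit if and only if their labels agree. Two arcs lie in one $G$-orbit if and only if their images in $\Gamma$ agree.
\item Let $a,b\in A\Gamma$ with $t(a)=o(b)=v$, let $S\subseteq X_{\overline a}\times X_b$ be a non-diagonal $G(v)$-orbit, and let $(d,c)\in S$. For every arc $f$ over $b$, the number of turns $(e,f)$ with label $S$ is
\[
m(S):=|G(v)_c\cdot d|\ge 1,
\]
and each of them satisfies $\pi(e)=a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Labels and images in $\Gamma$ are $G$-invariant by the definition of $G$. If two turns have the same label, then their middle vertices lie over the same $v\in V\Gamma$ and some $\tau\in G(v)$ takes one pair of colours to the other. Now apply Lemma~\ref{lem:local}. For arcs, do the same with their origins and a single colour.

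(ii) The map $e\mapsto(\calL(\overline e),\calL(f))$ identifies the turns in question with the fibre of the projection $S\to X_b$ over $\calL(f)$. In particular $\calL(\overline e)\in X_{\overline a}$, so $\pi(e)=a$. The group $G(v)$ permutes the fibres transitively, and the fibre over $c$ is $(G(v)_c\cdot d)\times\{c\}$.
\end{proof}

Let $P=(e_i)_{i\in I}$ be a path with at least one turn, and put $x_i:=o(e_i)$ for $i\in I^\circ$. Deleting the edges that join consecutive vertices $x_i$ splits $T$ into subtrees $B_i\ni x_i$ $(i\in I^\circ)$, which we call the \textbf{branches} of $P$. The following gluing lemma is a form of Tits' independence property \cite{Tit70}.

\begin{lemma}\label{lem:glue}
Let $P,P'$ be paths indexed by $I$, with $I^\circ\neq\varnothing$. Suppose that $h_i\in G$ satisfies $h_iP_i=P_i'$ for each $i\in I^\circ$. Then the map $h$ that equals $h_i$ on $B_i$ belongs to $G$, and $hP=P'$. Consequently, two paths indexed by $I$ lie in one $G$-orbit if and only if they have the same word.
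\end{lemma}

\begin{proof}
Use primes for the data of $P'$. The branch $B_i$ is cut out of $T$ by the deleted edges at $x_i$. These belong to the turn $P_i$, so $h_i$ maps them to the deleted edges at $x_i'$, and maps $B_i$ isomorphically onto $B_i'$. As $hx_i=x_i'$ for all $i$, the map $h$ also matches up the deleted edges. Hence $h\in\Aut(T)$, and $h$ agrees with $h_i$ on every arc that starts in $B_i$. This gives $h\in G$ and $hP=P'$. The last assertion follows by Lemma~\ref{lem:turns}(i).
\end{proof}

Let $\Hyp(G)$ be the set of translations in $G$ and $\Axes(G)$ the set of their axes. If $g\in\Hyp(G)$ has length $l$ and axis $L=(e_i)$, then $w(L)=(S_i)_{i\in\bbZ}$ is $l$-periodic because $gL_i=L_{i+l}$. Thus
\[
C(g):=(\pi(e_i),S_i)_{i=0}^{l-1}
\]
is a translatable circuit with $C(g)^\infty=w(L)$. Reindexing $L$ shifts $C(g)$ cyclically, and all cyclic shifts arise in this way.

\begin{theorem}\label{thm:correspondence}
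Assigning $C(g)$ to the axis of $g$, and to $g$ itself, induces bijections
\[
G\backslash\Axes(G)\longrightarrow C_\Delta/{\sim}
\qquad\text{and}\qquad
G\backslash\Hyp(G)\longrightarrow C_\Delta/{\sim_s}.
\]
For $C\in C_\Delta$ of length $l$, there are lines with word $C^\infty$, and each is the axis of a translation of length $l$ in $G$. Any such line and any such translation represent the preimages of the classes of $C$.
\end{theorem}

\begin{proof}
Both maps are well defined, by the $G$-invariance of words and \eqref{eq:sim}.

\emph{Surjectivity.} Let $C=(a_i,S_i)_{i=0}^{l-1}$ and choose an arc $e_l$ over $a_l=a_0$. For $i=l,\dots,1$ in turn, Lemma~\ref{lem:turns}(ii) provides an arc $e_{i-1}$ over $a_{i-1}$ such that $(e_{i-1},e_i)$ is a turn with label $S_i$. Both $e_0$ and $e_l$ lie over $a_0$, so $ge_0=e_l$ for some $g\in G$. By Lemma~\ref{lem:criterion}, $g$ is a translation with $C(g)=C$.

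\emph{Injectivity.} Let $g,g'\in\Hyp(G)$ have axes $L,L'$. If $C(g)\sim C(g')$, then by \eqref{eq:sim} we can reindex $L'$ so that $w(L)=w(L')$. Lemma~\ref{lem:glue} puts $L$ and $L'$ in one orbit.

If $C(g)\sim_s C(g')$, then in addition $g$ and $g'$ have the same length $l$. Choose $h_0,\dots,h_{l-1}\in G$ with $h_iL_i=L_i'$, and set
\[
h_{i+nl}:=(g')^{n}h_i\,g^{-n}\qquad(0\le i<l,\ n\in\bbZ).
\]
Then $h_kL_k=L_k'$ for all $k\in\bbZ$, so Lemma~\ref{lem:glue} glues the $h_k$ to an element $h\in G$. Since $gB_k=B_{k+l}$, on each branch $B_k$ of $L$ we have
\[
hg=h_{k+l}\,g=g'h_k=g'h.
\]
Therefore $g'=hgh^{-1}$.

Finally, by Lemma~\ref{lem:glue} every line with word $C^\infty$ is a $G$-translate of the axis constructed for surjectivity, so it is the axis of a translation of length $l$. Any translation of that length along it has circuit $C$ by definition.
\end{proof}

Extending a conjugator from a fundamental domain is the familiar way of conjugating translations in $\Aut(T)$, compare \cite{GNS01}. The recursion $h_{k+l}=g'h_kg^{-1}$ also occurs in \cite[Lemma 3.7]{CFT26}, for translations that already share their axis.

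\begin{remark}
These are the bijections of \cite{CFT26}: a line has word $C^\infty$ precisely when its colours form a \emph{cover} of $C$ in the terminology used there. It matters that axes are directed. For $\bbZ$ acting on a line by translations, $C_\Delta/{\sim}$ has two elements, one for each direction.
\end{remark}

\section{Scale Values}

From now on, $\Delta$ has finite orbits. In place of tidy subgroups we use the following observation, which is the elementary half of M\"oller's limit formula for the scale \cite[Theorem 7.7]{Moe02}.

\begin{lemma}\label{lem:growth}
Let $g\in G$, let $U\le G$ be compact open, and let $m\in\bbN$. Suppose that $[g^nUg^{-n}:g^nUg^{-n}\cap U]=m^n$ for all $n\in\bbN$. Then $s(g)=m$.
\end{lemma}

\begin{proof}
For compact open subgroups $A,B$, the index $\delta(A,B):=[A:A\cap B]$ is the number of left cosets of $B$ needed to cover $A$. Hence $\delta(A,D)\le\delta(A,B)\delta(B,D)$, and $\delta$ is invariant under simultaneous conjugation. For any compact open subgroup $V$, passing from $g^nUg^{-n}$ to $U$ through $g^nVg^{-n},\dots,gVg^{-1},V$ yields
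\[
m^n\le\delta(U,V)\,\delta(gVg^{-1},V)^n\,\delta(V,U).
\]
Taking $n$-th roots and letting $n\to\infty$ gives $m\le\delta(gVg^{-1},V)$. Equality holds for $V=U$.
\end{proof}

For $C=(a_i,S_i)_{i=0}^{l-1}\in C_\Delta$ and any pairs $(d_{i-1},c_i)\in S_i$, put
\[
s(C):=\prod_{i=0}^{l-1}m(S_i)=\prod_{i=0}^{l-1}\bigl|G(o(a_i))_{c_i}\cdot d_{i-1}\bigr|.
\]
The next proof counts paths arc by arc, as in \cite[Proposition 4.3]{CFT26}; see also \cite{Mar24}.

\begin{proposition}\label{prop:scale}
Every $g\in\Hyp(G)$ satisfies $s(g)=s(C(g))$.
\end{proposition}

\begin{proof}
Let $g$ have length $l$ and axis $(e_i)$ with word $(S_i)$. Put $U:=G_{e_0}$, so that $g^nUg^{-n}=G_{e_{nl}}$ for $n\in\bbN$. The index $[G_{e_{nl}}:G_{e_{nl}}\cap U]$ is the size of the $G_{e_{nl}}$-orbit of the path $(e_0,\dots,e_{nl})$. By Lemma~\ref{lem:glue}, this orbit consists of all paths with last arc $e_{nl}$ and word $(S_1,\dots,S_{nl})$. Choosing their arcs backwards, we find from Lemma~\ref{lem:turns}(ii) that there are $\prod_{i=1}^{nl}m(S_i)=s(C(g))^n$ of them. Apply Lemma~\ref{lem:growth}.
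\end{proof}

A translatable circuit is \textbf{minimal} if it is not of the form $D^n$ with $n\ge2$.

\begin{theorem}\label{thm:values}
Suppose that $\Delta$ has finite orbits. If the minimal circuits $M_j$ $(j\in J)$ represent $C_\Delta/{\sim}$, then $s(G)=\{1\}\cup s(\Hyp(G))$ and
\[
s(\Hyp(G))=\{s(C)\mid C\in C_\Delta\}=\{s(M_j)^n\mid j\in J,\ n\in\bbN\}.
\]
\end{theorem}

\begin{proof}
Elements other than translations have scale $1$ by Section~\ref{sec:scale}. The first displayed equality follows from Theorem~\ref{thm:correspondence} and Proposition~\ref{prop:scale}. For the second, recall that the least period of a periodic sequence divides all its periods. The length of $M_j$ is thus the least period of $M_j^\infty$, and by \eqref{eq:sim} the circuits equivalent to $M_j$ are the cyclic shifts of the powers $M_j^n$. These have weight $s(M_j)^n$.
\end{proof}

\begin{example}\label{ex:regular}
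Let $d\ge3$. The automorphism group of the $d$-regular tree arises from one vertex with one self-reverse loop and the symmetric group on $d$ colours. There is a single label $S$, and $m(S)=d-1$. So for every $l\in\bbN$ the translations of length $l$ form one conjugacy class, of scale $(d-1)^l$. The value $1=s(\mathrm{id})$ is not the weight of any circuit.
\end{example}

\section{Uniscalar Groups}

We conclude by combining Proposition~\ref{prop:scale} with the standard device of joining two axes by a third, as used for instance in \cite{CM87}.

\begin{theorem}\label{thm:uniscalar}
Suppose that $\Delta$ has finite orbits. The group $G=\UD$ is uniscalar exactly when it is horocyclic or has a compact open normal subgroup.
\end{theorem}

\begin{proof}
A group with a compact open normal subgroup is uniscalar by the definition of the scale. If $G$ is horocyclic, it has no translations and is uniscalar by Section~\ref{sec:scale}.

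Conversely, let $G$ be uniscalar. If $G$ has no translations, then by (T2) it is horocyclic or it preserves a vertex or an edge. In the latter case $G$ itself is compact. So assume that $G$ contains a translation.

Consider any axis $L=(e_i)$ of $G$. By Proposition~\ref{prop:scale}, each label $S$ in $w(L)$ has $m(S)=1$. Thus $(e_{i-1},e_i)$ is the only turn with its label that ends in $e_i$, whence $G_{e_i}\le G_{e_{i-1}}$. The reverse of $L$ is the axis of the inverse translation, and $G_e=G_{\overline e}$, so the opposite inclusion holds too. All arcs of $L$ therefore have the same compact open stabiliser $K_L$. In particular, $K_L=K_{L'}$ whenever two axes $L,L'$ share an edge.

Let $h\in G$. Then $hL$ is an axis and $hK_Lh^{-1}=K_{hL}$, so it remains to prove $K_{hL}=K_L$. We may assume that $L$ and $hL$ share no edge. Follow $L$ up to its vertex nearest to $hL$, cross to $hL$ by the shortest route, which may be empty, and continue forwards along $hL$. This describes a line. If $L$ is the axis of $g\in G$, of length $l$, then for large $n$ this line contains $e_{-nl}$ and, further on, $he_{nl}=hg^{2n}e_{-nl}$. By Lemma~\ref{lem:criterion}, $hg^{2n}$ is a translation whose axis $L'$ contains both arcs. Hence $K_L=K_{L'}=K_{hL}$, and $K_L$ is normal in $G$.
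\end{proof}

\end{document}
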